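\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\mC}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\title{Infinite linear configurations in dense subsets of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 05D10; Secondary: 11B13, 11B30, 37A15}

\begin{document}

\begin{abstract}
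Ackelsberg showed that a countable abelian group $\Gamma$ with $[\Gamma : k\Gamma] = \infty$ has subsets of density close to $1$ containing no shifted $k$-fold sumset of an infinite set. We find the exact extent of this phenomenon for arbitrary linear configurations in abelian groups of any cardinality. Let $\varphi_1, \dots, \varphi_k : H \to \Gamma$, $k \ge 2$, be homomorphisms with infinite image. Every subset of $\Gamma$ of positive upper Banach density contains a shift of a nondegenerate configuration $\{\varphi_1(b_{n_1}) + \dots + \varphi_k(b_{n_k}) : n_1 > \dots > n_k\}$ if and only if each partial sum $\varphi_1 + \dots + \varphi_j$ has image of finite index. Otherwise there are counterexamples of density close to $1$.

For $r$ configurations that meet this condition and have the same first coefficient, density greater than $1 - 1/r$ guarantees a common shift, and this constant is optimal. We also determine all ordered monomial configurations that occur in every multiplicatively dense subset of $\N$.
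\end{abstract}

\maketitle


\section{Introduction}

Kra, Moreira, Richter, and Robertson settled the Erd\H{o}s $B+B+t$ problem in \cite{kmrr1}, and in \cite{kmrr2} they extended the result to any fixed number of summands. Ackelsberg \cite{ack} showed that these statements can fail in other abelian groups, for a reason that goes back to an example of Straus. In this paper we extend his obstruction to all linear configurations and all abelian groups, and we prove that for a single configuration it is the only obstruction.


\subsection{Linear configurations in abelian groups}

All groups are discrete unless called compact. The \emph{upper Banach density} $d^*(A)$ of a subset $A$ of an abelian group $\Gamma$ is the largest value given to $A$ by a translation-invariant mean. For countable $\Gamma$ this agrees with the definition by F{\o}lner sequences. Let $B^{\oplus k}$ be the set of sums of $k$ distinct elements of $B$.

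By \cite[Theorem 1.3]{ack}, if $\Gamma$ is countable and $[\Gamma : k\Gamma] = \infty$, then there are sets of density arbitrarily close to $1$ containing no set $B^{\oplus k} + t$ with $B$ infinite. After work of Charamaras and Mountakis \cite{cm} for $k=2$ and of Ackelsberg and Jamneshan \cite{aj} for $k=3$, the matching positive result was obtained by Ackelsberg, Jamneshan, and Shalom:

\begin{theorem}[{\cite[Theorem A]{ajs}}] \label{thm: AJS}
Let $\Gamma$ be a countably infinite abelian group and $k \in \N$. The following are equivalent:
\begin{enumerate}[(1)]
\item every $A \subseteq \Gamma$ with $d^*(A) > 0$ contains $\bigcup_{j \le k} B^{\oplus j} + t$ for some infinite $B \subseteq \Gamma$ and $t \in \Gamma$;
\item $[\Gamma : j\Gamma] < \infty$ for $1 \le j \le k$.
\end{enumerate}
\end{theorem}

Now let $H$ and $\Gamma$ be arbitrary abelian groups. A \emph{linear form} of length $k$ is an expression
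\[
P(x_1, \dots, x_k) = \varphi_1(x_1) + \dots + \varphi_k(x_k)
\]
whose \emph{coefficients} $\varphi_i : H \to \Gamma$ are homomorphisms with infinite image.\footnote{A coefficient with finite image is constant along a subsequence of any sequence, so it can be absorbed into the shift.} Its \emph{partial sums} are $\psi_j = \varphi_1 + \dots + \varphi_j$ for $1 \le j \le k$, and its \emph{total} is $\psi_k$. We call a homomorphism \emph{cofinite} if its image has finite index. For a sequence $B = (b_n)_{n \in \N}$ in $H$, put
\[
P(B) = \left\{ P(b_{n_1}, \dots, b_{n_k}) : n_1 > \dots > n_k \right\}.
\]
The sequence is \emph{nondegenerate} for $P$ if $n \mapsto \varphi_i(b_n)$ is injective for every $i$. When all coefficients are the identity, the sets $P(B)$ with $B$ nondegenerate are exactly the sets $B^{\oplus k}$ with $B$ countably infinite. Our main result is the following dichotomy.

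\begin{theorem} \label{thm: main}
Let $H$ and $\Gamma$ be abelian groups, and let $P$ be a linear form of length $k \ge 2$.
\begin{enumerate}[(1)]
\item If some partial sum of $P$ is not cofinite, then for every $\eps > 0$ there is $A \subseteq \Gamma$ with $d^*(A) > 1 - \eps$ that contains no set $P(B) + t$ with $B$ nondegenerate and $t \in \Gamma$.
\item If all partial sums of $P$ are cofinite, then every $A \subseteq \Gamma$ with $d^*(A) > 0$ contains such a set.
\end{enumerate}
\end{theorem}

The groups may be uncountable, the coefficients need not commute, and $\varphi_2, \dots, \varphi_k$ need not be cofinite. For example, every subset of $\Z^2$ of positive density contains a shift of $\{(u_l + u_m, v_l + v_n) : l > m > n\}$ for two injective sequences $(u_n)$ and $(v_n)$.

For $H = \Gamma = \Z$, the criterion says that no partial sum vanishes. This condition was identified by Hern\'andez \cite{her} (see Remark \ref{rem: Z}), following work of Kousek \cite{kou} in two variables. A model-theoretic approach to related configurations is given in \cite{mp}.


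\subsection{Product sets in $(\N, \times)$}

By \cite[Theorem 1.4]{ack}, a set of multiplicative upper Banach density close to $1$ may avoid all dilated product sets $\{t b_1 \cdots b_k\}$, $k \ge 2$. Once exponents are allowed, exactly one configuration of each length survives.

\begin{theorem} \label{thm: product}
For $k \ge 2$, a vector $c = (c_1, \dots, c_k)$ of nonzero integers, an infinite set $B \subseteq \N$, and $t \in \Q_{>0}$, consider the set
\begin{equation} \label{eq: monomial}
\left\{ t\, b_1^{c_1} \cdots b_k^{c_k} : b_1, \dots, b_k \in B,\ b_1 > \dots > b_k \right\}.
\end{equation}
If $c = (1, -2, 2, -2, \dots)$, then every $A \subseteq \N$ with $d^*_\times(A) > 0$ contains such a set. For every $\eps > 0$, there is $A \subseteq \N$ with $d^*_\times(A) > 1 - \eps$ that contains no such set for any other $c$.
\end{theorem}


\subsection{Several configurations at once}

Part (2) of Theorem \ref{thm: main} is the case $r=1$ of a result about families of forms.

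\begin{theorem} \label{thm: family}
Let $P_1, \dots, P_r$ be distinct linear forms from $H$ to $\Gamma$, of any lengths, with the same first coefficient and with all partial sums cofinite. Let $A \subseteq \Gamma$ with $d^*(A) > 0$. Then there are a sequence $B$, nondegenerate for every $P_i$, and $t_1, \dots, t_r \in \Gamma$ such that $P_i(B) + t_i \subseteq A$ for all $i$. One can take $t_1 = \dots = t_r$ in each of the following cases:
\begin{enumerate}[(a)]
\item $d^*(A) > 1 - 1/r$;
\item the totals of any two of the forms have cofinite difference;
\item the forms have the same length $k \ge 2$ and differ only in their last coefficient.
\end{enumerate}
\end{theorem}

Case (b), applied to the forms $x_1 + \dots + x_j$, and Theorem \ref{thm: main}(1) together give Theorem \ref{thm: AJS} for all infinite abelian groups. The constant in (a) cannot be lowered:

\begin{theorem} \label{thm: sharp}
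Let $r \ge 2$. Let $\Gamma$ be a countable abelian group with an automorphism $\sigma$ such that $\sigma^r = \id$ and $\sigma^i - \id$ has infinite image for $0 < i < r$. Put
\[
Q_j(x_0, \dots, x_j) = x_0 + \sum_{l=1}^j (\sigma^l - \sigma^{l-1})(x_l).
\]
For every $\eps > 0$, there is $A \subseteq \Gamma$ with $d^*(A) > 1 - 1/r - \eps$ that contains no set $\bigcup_{i=0}^{r-1} Q_{ri}(B) + t$ with $B$ an injective sequence and $t \in \Gamma$.
\end{theorem}

The partial sums of $Q_j$ are powers of $\sigma$, so Theorem \ref{thm: family} applies to these forms. The cyclic shift on $\Gamma_0^r$ is a suitable $\sigma$ for every countably infinite abelian group $\Gamma_0$. Thus $1 - 1/r$ is optimal for every $r$ in $\bigoplus_{\N} \Z/p\Z$ and in $(\Q_{>0}, \times)$.

\begin{remark} \label{rem: Z}
For $r=2$ one can take $\sigma = -\id$ whenever $2\Gamma$ is infinite. In $\Z$, the resulting forms satisfy the hypotheses of \cite[Theorem 1.3]{her}, which asserts a common shift at every positive density. That statement therefore needs an additional hypothesis. We use no result of \cite{her}.
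\end{remark}


\subsection{Remarks about the method}

As in \cite{kmrr2}, we choose the terms of $B$ one at a time with the help of a suitable measure, and as in \cite{her}, the coordinates of this measure are indexed by initial segments of the forms. In \cite{kmrr2, her, ajs}, the construction rests on the structure theory of Host--Kra factors. These factors do not control the relevant averages when a coefficient fails to be cofinite.

We instead add one coordinate at a time, by an extension lemma (Lemma \ref{lem: key}) that rests on the convergence of multiple ergodic averages. Apart from this convergence theorem, the only deep input for Theorem \ref{thm: family} is the density Hales--Jewett theorem. Li and Su \cite{ls} have a different inductive construction, also free of higher-order structure theory, for sumsets $B_1 + \dots + B_k$.


\section{The Straus example without countability} \label{sec: straus}

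The construction in \cite{ack} deletes, for each shift $t$, all but finitely many points of a set of small density. This requires an enumeration of the shifts. We will enumerate the shifts only in a countable quotient, and compensate by building $A$ from finite pieces that lie far apart.

Call a family of disjoint finite subsets of $\Gamma$ \emph{separated} if each $\gamma \in \Gamma$ is the difference of only finitely many pairs of points from different members. A well-ordered family $(I_\alpha)$ of finite sets is separated provided that
\begin{equation} \label{eq: separated}
I_\alpha \cap (J_\alpha + J_\alpha - J_\alpha) = \emptyset \quad \text{for all } \alpha, \qquad \text{where } J_\alpha = \bigcup_{\beta < \alpha} I_\beta.
\end{equation}
Indeed, \eqref{eq: separated} implies that a given $\gamma$ lies in $\pm(I_\alpha - J_\alpha)$ for at most one $\alpha$.

\begin{lemma} \label{lem: pieces}
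Let $\Gamma$ be an infinite abelian group, let $\Theta \subseteq \Gamma$ with $d^*(\Theta) = 1$, and let $D_1, D_2, \ldots \subseteq \Gamma$ with $\sum_i d^*(D_i) < \eps < 1$. There is $A \subseteq \Theta$ with $d^*(A) \ge 1 - \eps$ such that $\{x \in D_i : x + R \subseteq A\}$ is finite whenever $0 \in R \subseteq \Gamma$ and $|R| = i$.
\end{lemma}

\begin{proof}
Let $\kappa = |\Gamma|$, enumerate the nonempty finite subsets of $\Gamma$ as $(F_\alpha)_{\alpha < \kappa}$, and fix an invariant mean $\n$ with $\n(\Theta) = 1$. A set of cardinality less than $\kappa$ has arbitrarily many disjoint translates, so it is $\n$-null.

The set $\Theta_\alpha = \Theta \setminus \bigcup_{i \le |F_\alpha|} D_i$ has measure greater than $1 - \eps$. Hence the set of $s$ with
\[
|(s + F_\alpha) \cap \Theta_\alpha| > (1 - \eps)|F_\alpha|
\]
has positive measure, and so has cardinality $\kappa$. We can therefore recursively choose such an $s = s_\alpha$ for which $I_\alpha = (s_\alpha + F_\alpha) \cap \Theta_\alpha$ satisfies \eqref{eq: separated}. Let $A = \bigcup_\alpha I_\alpha$. Every nonempty finite set has a translate in which $A$ has relative density greater than $1 - \eps$, so $d^*(A) \ge 1 - \eps$.

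For all but finitely many $x$ with $x + R \subseteq A$, the set $x + R$ lies in a single $I_\alpha$. Then $|F_\alpha| \ge i$ and $x \in \Theta_\alpha$, so $x \notin D_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(1)]
Suppose $\Gamma/\psi_j(H)$ is infinite. It has a countably infinite quotient: embed a countably infinite subgroup in a countable divisible group, and extend the embedding to a homomorphism on the whole group. Embedding this quotient densely in a compact metrizable abelian group $K$, we get a homomorphism $\chi : \Gamma \to K$ with countably infinite dense image and $\chi \circ \psi_j = 0$.

If $U \subseteq K$ is closed, then $d^*(\chi^{-1}U)$ is at most the Haar measure of $U$. Haar measure has no atoms, so we can choose a closed neighborhood $U_q$ of each $q \in \chi(\Gamma)$ such that $\sum_q d^*(\chi^{-1}U_q) < \eps/2$. Apply Lemma \ref{lem: pieces} to an enumeration of the sets $\chi^{-1}U_q$ to get a set $A$ with $d^*(A) > 1 - \eps$.

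Suppose $P(B) + t \subseteq A$ with $B$ nondegenerate. Passing to a subsequence, we may assume that $\chi(\varphi_i(b_n)) \to z_i$ for each $i$. Then $z_1 + \dots + z_j = 0$. Fix $n_{j+1} > \dots > n_k$, and let $q = \chi\big(t + \sum_{i > j} \varphi_i(b_{n_i})\big)$. If $j \ge 2$, also fix sufficiently large $n_2 > \dots > n_j$. For all large $n$, the distinct points
\[
a_n = P(b_n, b_{n_2}, \dots, b_{n_k}) + t
\]
then lie in $\chi^{-1}U_q$. Moreover, $a_n + \varphi_2(b_m - b_{n_2}) \in A$ whenever $n > m \ge n_2$. The elements $\varphi_2(b_m - b_{n_2})$ are distinct and include $0$. So there are finite sets $R \ni 0$ of every size such that $a_n + R \subseteq A$ for all large $n$, contrary to the choice of $A$.
\end{proof}

\begin{remark} \label{rem: countably many}
The same proof gives one set $A$ that works for countably many forms, and $A$ can be taken inside any set of upper Banach density $1$.
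\end{remark}


\section{Correlation sequences} \label{sec: correlation}

From now on, functions are real-valued unless stated otherwise, compact spaces are Hausdorff, and measures on them are Radon. We identify an invariant mean $\m$ on an abelian group $L$ with an invariant probability measure on the Stone--\v{C}ech compactification $\beta L$, and write $\m_l f(l)$ for $\m(f)$. Means of bounded Hilbert space valued functions are taken in the weak sense, and $\E$ denotes an average over a finite set. We use two standard facts.

\begin{enumerate}
\item[(M1)] For an orthogonal representation $U$ of $L$, the vector $\m_l U^l f$ is the projection of $f$ onto the invariant vectors. Extreme invariant means are ergodic as measures, and we call them \emph{ergodic means}. They satisfy $\m_h \m_x f(x) g(x+h) = \m(f)\m(g)$.
\item[(M2)] If $\psi : L' \to L$ is cofinite, then
\[
(\psi_\# \m)(f) = \E_{t \in L/\psi(L')}\, \m_l f(t + \psi(l))
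\]
defines a continuous affine surjection from the invariant means on $L'$ to those on $L$. (To lift a mean, first average over $\ker \psi$.) By the Krein--Milman theorem, every ergodic mean has an ergodic preimage.
\end{enumerate}

The next theorem is due to Tao \cite{tao} for $L = \Z$. Following work of Walsh \cite{walsh}, it was proved for amenable groups by Zorin-Kranich \cite{zk}; see also \cite{austin}.

\begin{theorem} \label{thm: convergence}
Let $S_1, \dots, S_s$ be commuting measure-preserving actions of a countable abelian group $L$ on a probability space, and let $F_1, \dots, F_s$ be bounded measurable functions. Then $\E_{l \in \Phi_N} \prod_i F_i \circ S_i^l$ converges in $L^2$ for every F{\o}lner sequence $(\Phi_N)$.
\end{theorem}

A \emph{correlation sequence} on an abelian group $L$ is a function of the form
\begin{equation} \label{eq: correlation}
c(l) = \int_\Omega \prod_{i=1}^s f_i\big(T_i^{\theta_i(l)} x_i(\omega)\big)\, d\mu(\omega).
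\end{equation}
Here $(\Omega, \mu)$ is a probability space with a measure-preserving action $S$ of an abelian group $G$. For each $i$, an abelian group $\Gamma_i$ acts by $T_i$ on a measurable space $X_i$, the function $f_i$ is bounded and measurable, and $\theta_i : L \to \Gamma_i$ is any homomorphism. Finally, $x_i : \Omega \to X_i$ is measurable and satisfies $x_i \circ S^g = T_i^{\psi_i(g)} \circ x_i$ for some \emph{cofinite} $\psi_i : G \to \Gamma_i$.

Let $\mC(L)$ be the uniformly closed span of the correlation sequences. Taking products of probability spaces shows that $\mC(L)$ is a unital algebra. These algebras are stable under translation and under composition with homomorphisms, and hence under freezing of variables.

\begin{lemma} \label{lem: mean}
\begin{enumerate}[(1)]
\item All invariant means on $L$ agree on $\mC(L)$. We denote their common restriction by $\M$.
\item If $c$ is given by \eqref{eq: correlation} with all $f_i \ge 0$, and $c(0) > 0$, then $\M(c) > 0$.
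\end{enumerate}
\end{lemma}

\begin{proof}
The group $L' = \{(l, g_1, \dots, g_s) \in L \times G^s : \theta_i(l) = \psi_i(g_i) \text{ for all } i\}$ projects cofinitely to $L$. For fixed $t \in L$, we have on $L'$ the identity
\[
c(t + l) = \int \prod_i f_i\big(T_i^{\theta_i(t)} x_i(S^{g_i}\omega)\big)\, d\mu.
\]
By (M2), it is therefore enough to treat $c(l) = \int \prod_i F_i \circ S^{\alpha_i(l)}\, d\mu$ with homomorphisms $\alpha_i : L \to G$.

(1) Suppose two invariant means disagree on $c$. Then there are $u < v$ such that every nonempty finite subset of $L$ has a translate on which the average of $c$ is below $u$, and one on which it is above $v$. Some countable subgroup contains such translates for each of its nonempty finite subsets. Translating the terms of a F{\o}lner sequence in this subgroup in the two ways alternately contradicts Theorem \ref{thm: convergence}.

(2) Choose $\eta > 0$ such that $W = \{F_i \ge \eta \text{ for all } i\}$ has positive measure $2\delta$. Then $c \ge \eta^s u$, where $u(l) = \mu\big(\bigcap_i S^{-\alpha_i(l)} W\big)$. By the density Hales--Jewett theorem \cite{fk}, there is $N$ such that every subset of $\{1, \dots, s\}^N$ of density at least $\delta$ contains a combinatorial line.

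Given $l_1, \dots, l_N \in L$, attach to each word $w$ the set $S^{-\sum_j \alpha_{w_j}(l_j)} W$. With probability at least $\delta$, a point lies in at least a $\delta$-proportion of these sets, and so in all the sets along some line. Hence
\[
\sum_{\text{lines } \ell} u\Big(\sum_{j \in J(\ell)} l_j\Big) \ge \delta,
\]
where $J(\ell) \ne \emptyset$ is the set of variable positions of $\ell$. Applying an invariant mean in each $l_j$ gives $(s+1)^N \M(u) \ge \delta$.
\end{proof}

An iterated invariant mean is an invariant mean on the product group. So Lemma \ref{lem: mean} lets us reorder means and make invertible linear changes of variables when we average an element of $\mC$. For an ergodic mean, this remains possible in the presence of two arbitrary weights.

\begin{lemma} \label{lem: exchange}
Let $\m$ be an ergodic mean on $L$, let $u, v \in \ell^\infty(L)$, and let $c \in \mC(L \times L)$. Then
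\[
\m_x \m_y\, u(x) v(y) c(x,y) = \m_h \m_x\, u(x) v(x+h) c(x, x+h).
\]
\end{lemma}

\begin{proof}
Assume $|u|, |v|, |c| \le 1$. By (M1), the identity holds when $c = a \otimes b$ with $a, b \in \mC(L)$, and hence on the closed algebra $\mathscr{P}$ spanned by these products. Let $\eps > 0$. Regard $\M$ as a measure on the spectrum of $\mC(L \times L)$, and approximate the conditional expectation of $c$ given $\mathscr{P}$ within $\eps$ in $L^1$ by some $c_0 \in \mathscr{P}$ with $|c_0| \le 1$. Then $e = c - c_0$ satisfies
\[
|e| \le 2, \qquad |\M(e \cdot a \otimes b)| \le \eps \|a\|_\infty \|b\|_\infty \quad \text{for all } a, b \in \mC(L).
\]
Each side of the identity has the form $\n(u \otimes v \cdot c)$ for an invariant mean $\n$ on $L \times L$, so it suffices to bound $\n(u \otimes v \cdot e)$ for every such $\n$. The factor $u(x)$ is invariant under shifts of $y$, so (M1) gives
\[
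|\n(u \otimes v \cdot e)|^2 \le \m_h \n_{x,y}\, v(y) v(y+h)\, e(x,y) e(x,y+h).
\]
Squaring, and arguing in the same way with shifts of $x$, we get
\[
|\n(u \otimes v \cdot e)|^4 \le \m_h \m_{h'} \n_{x,y}\, e(x,y)\, e(x,y+h)\, e(x+h',y)\, e(x+h',y+h).
\]
By Lemma \ref{lem: mean}(1), the right-hand side equals
\[
\m_{x'} \m_{y'} \Big( e(x',y')\, \M_{x,y}\, e(x,y)\, e(x,y')\, e(x',y) \Big),
\]
which is at most $8\eps$.
\end{proof}

The last lemma of this section is needed only for Theorem \ref{thm: family}(b). Let $\n$ be an ergodic mean on $\Gamma$, and let $T$ be the translation action on $\beta\Gamma$. The Host--Kra seminorms \cite{hk} of $f \in L^\infty(\n)$ are given by
\[
\|f\|_{U^s}^{2^s} = \M_{h \in \Gamma^s} \int \prod_{\epsilon \in \{0,1\}^s} f \circ T^{\epsilon \cdot h}\, d\n.
\]
Thus $\|f\|_{U^1} = |\int f\, d\n|$, and for every invariant mean $\n'$ on $\Gamma$,
\begin{equation} \label{eq: recursion}
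\|f\|_{U^{s+1}}^{2^{s+1}} = \n'_\gamma\, \|f \cdot f \circ T^\gamma\|_{U^s}^{2^s}.
\end{equation}
The point of the proof below is that dual functions, in the sense of \cite{hk}, can be realized as correlation sequences. For $\Gamma = \Z$, compare \cite{fra}.

\begin{lemma} \label{lem: inverse}
If $f \in L^\infty(\n)$ is orthogonal to $\mC(\Gamma)$, then $\|f\|_{U^s} = 0$ for every $s \in \N$.
\end{lemma}

\begin{proof}
First take $u \in \ell^\infty(\Gamma)$ with $|u| \le 1$. For $0 \le i \le s$, put
\begin{align*}
I_i &= \n_{h_1} \cdots \n_{h_i}\, \n_\gamma\, \n_{h_{i+1}} \cdots \n_{h_s} \prod_{\epsilon \in \{0,1\}^s} u(\gamma + \epsilon \cdot h), \\
D_i(\gamma, h_1, \dots, h_i) &= \n_{h_{i+1}} \cdots \n_{h_s} \prod_{\epsilon\, :\, (\epsilon_{i+1}, \dots, \epsilon_s) \ne 0} u(\gamma + \epsilon \cdot h),
\end{align*}
with $D_s = 1$. Each $D_i$ is a correlation sequence. To see this, let $\Omega = \beta(\Gamma^{s-i})$ with the iterated mean, and let $x_\epsilon : \Omega \to \beta\Gamma$ be the continuous extension of the surjective homomorphism $(h_j)_{j > i} \mapsto \sum_{j > i} \epsilon_j h_j$.

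Fix $i \ge 1$ and $h_1, \dots, h_{i-1}$. After averaging over $h_{i+1}, \dots, h_s$, the full product takes the form $v(\gamma) v(\gamma + h_i) D_i$ for a bounded function $v$. Lemma \ref{lem: exchange}, with $x = \gamma$ and $y = \gamma + h_i$, allows us to exchange $\n_\gamma$ and $\n_{h_i}$. So $I_{i-1} = I_i$, and
\[
\|u\|_{U^s}^{2^s} = I_s = I_0 = \n(u D_0), \qquad D_0 \in \mC(\Gamma), \quad |D_0| \le 1.
\]
Now assume $|f| \le 1$ and choose $u$ within $\eps$ of $f$ in $L^1(\n)$. Since $\int f D_0\, d\n = 0$, we get $\|f\|_{U^s}^{2^s} \le \|u\|_{U^s}^{2^s} + 2^s \eps \le (2^s + 1)\eps$.
\end{proof}


\section{Key lemma and proof of Theorem \ref{thm: family}} \label{sec: key}

\subsection{Adding one point}

Fix an ergodic mean $\m$ on $H$. A \emph{system} is a compact space $\Omega$ with a continuous $H$-action $S$ and an invariant probability measure $\mu$. A \emph{$\Gamma$-space} is a compact space with a continuous $\Gamma$-action, always written $T$. For a homomorphism $\alpha : H \to \Gamma$, a \emph{point of speed $\alpha$} is a continuous map $x$ from $\Omega$ to a $\Gamma$-space such that $x \circ S^h = T^{\alpha(h)} \circ x$. A \emph{source} is either a point of cofinite speed or a constant map, which we regard as having speed $0$.

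A \emph{step} is a triple $(y, \varphi, x)$, where $y$ is a source of speed $\alpha$, the homomorphism $\alpha + \varphi$ is cofinite, and $x$ is a point of speed $\alpha + \varphi$ in the same $\Gamma$-space as $y$. A finite family of steps $(y_i, \varphi_i, x_i)$ in $\Gamma$-spaces $X_i$ is \emph{balanced} if
\begin{equation} \label{eq: balanced}
\m_n \prod_i f_i\big(T^{\varphi_i(n)} y_i\big) = \m_n \prod_i f_i\big(T^{\varphi_i(n)} x_i\big) \quad \text{in } L^2(\mu)
\end{equation}
for all $f_i \in C(X_i)$. Lemma \ref{lem: mean}(2) shows that the orbit of $(x_i)$ returns close to $(x_i)$. Balance will transfer this to the orbit of $(y_i)$.

\begin{lemma} \label{lem: key}
Let $(y_i, \varphi_i, x_i)_{1 \le i < j}$ be a balanced family, possibly empty. Let $y_j : \Omega \to X_j$ be a source of speed $\alpha_j$, and let $\varphi_j : H \to \Gamma$ be a homomorphism with $\alpha_j + \varphi_j$ cofinite. Then there is a probability measure $\mu^+$ on $\Omega \times X_j$, invariant under $S^h \times T^{(\alpha_j + \varphi_j)(h)}$ and with first marginal $\mu$, such that $(y_i, \varphi_i, x_i)_{1 \le i \le j}$ is balanced on this system, where $x_j$ is the second coordinate.
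\end{lemma}

\begin{proof}
\emph{The distribution to be matched.} Let $\alpha_i$ be the speed of $y_i$. Put $Y' = \Omega \times X_1 \times \dots \times X_{j-1}$ and $Y = Y' \times X_j$. On both spaces we have the commuting actions
\[
R^h = \id \times \prod_i T^{\varphi_i(h)}, \qquad \widetilde{S}^m = S^m \times \prod_i T^{(\alpha_i + \varphi_i)(m)}.
\]
Define a measure $\lambda$ on $Y$ by
\[
\int F\, d\lambda = \m_n \int F\big(R^n(\omega, y_1(\omega), \dots, y_j(\omega))\big)\, d\mu, \qquad F \in C(Y).
\]
It is invariant under $R$ because $\m$ is invariant, and under $\widetilde{S}^m R^{-m}$ because $\mu$ is invariant. Hence it is also $\widetilde{S}$-invariant. Let $\lambda'$ be its marginal on $Y'$.

Put $\iota(\omega) = (\omega, x_1(\omega), \dots, x_{j-1}(\omega))$, so that $\iota \circ S^m = \widetilde{S}^m \circ \iota$. Since the given family is balanced,
\begin{equation} \label{eq: old}
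\int F\, d\lambda' = \M_{h \in H} \int F(R^h \iota\omega)\, d\mu, \qquad F \in C(Y').
\end{equation}
Here and below, the functions to which $\M$ is applied belong to $\mC$. For product functions $F$ they are correlation sequences, because the points $x_i$ have cofinite speed, and the general case follows from the Stone--Weierstrass theorem.

\smallskip
\emph{The subgroup that fixes the last coordinate.} Let
\[
N = \{(m,h) \in H \times H : (\alpha_j + \varphi_j)(m) + \varphi_j(h) = 0\}, \qquad \tau^{(m,h)} = \widetilde{S}^m R^h.
\]
Then $N$ acts trivially on $X_j$. Its image $H_0$ under $(m,h) \mapsto h$ has finite index in $H$, because $\alpha_j + \varphi_j$ is cofinite. Define a measure $\lambda_0$ on $Y'$ by
\[
\int F\, d\lambda_0 = \M_{h \in H_0} \int F(R^h \iota\omega)\, d\mu = \M_{\kappa \in N} \int F(\tau^\kappa \iota\omega)\, d\mu.
\]
The two expressions agree by the invariance of $\mu$. The measure $\lambda_0$ is invariant under $\widetilde{S}$ and $N$, and \eqref{eq: old} gives $\lambda' = \E_{t \in H/H_0} R^t_* \lambda_0$. So $\lambda_0 = w\lambda'$ for a bounded function $w$ with
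\begin{equation} \label{eq: w}
\E_{t \in H/H_0}\, w \circ R^{-t} = 1.
\end{equation}

Fix an invariant mean $\mathfrak{k}$ on $N$, and for $F \in C(Y')$ put $VF = \mathfrak{k}_\kappa (F \circ \tau^\kappa \circ \iota) \in L^2(\mu)$. Let $\Pi$ be the projection onto the $N$-invariant vectors of $L^2(\lambda_0)$. By Lemma \ref{lem: mean}(1) on $N \times N$, and then (M1),
\begin{equation} \label{eq: isometry}
\begin{split}
\langle VF, VF' \rangle_\mu
&= \mathfrak{k}_{\kappa}\, \mathfrak{k}_{\kappa'} \int F(\tau^\kappa \iota\omega)\, F'(\tau^{\kappa'} \iota\omega)\, d\mu
= \mathfrak{k}_{\kappa'}\, \mathfrak{k}_{\kappa} \int F(\tau^\kappa \iota\omega)\, F'(\tau^{\kappa + \kappa'} \iota\omega)\, d\mu \\
&= \mathfrak{k}_{\kappa'} \int F \cdot F' \circ \tau^{\kappa'}\, d\lambda_0
= \langle F, \Pi F' \rangle_{\lambda_0}.
\end{split}
\end{equation}
Thus $V$ extends to a contraction $L^2(\lambda_0) \to L^2(\mu)$ with $V^*V = \Pi$. By continuity, $V$ is positive, $V1 = 1$, and $V(F \circ \widetilde{S}^m) = (VF) \circ S^m$.

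\smallskip
\emph{The new point.} For $g \in C(X_j)$, let $\hat{g} \in L^\infty(\lambda')$ be the conditional expectation of $g$ given $Y'$ under $\lambda$. It is $N$-invariant, since $N$ preserves $\lambda$ and fixes $g$. It also defines an element of $L^2(\lambda_0)$, since $\lambda_0 \ll \lambda'$. The bilinear form
\[
(G, g) \mapsto \int G \cdot V\hat{g}\, d\mu, \qquad G \in C(\Omega),\ g \in C(X_j),
\]
is nonnegative on pairs of nonnegative functions, so it is given by a measure $\mu^+$ on $\Omega \times X_j$. This measure has first marginal $\mu$. It has the required invariance, because the conditional expectation of $g \circ T^{(\alpha_j + \varphi_j)(m)}$ is $\hat{g} \circ \widetilde{S}^m$.

Put $\iota^+ = (\iota, x_j)$. For $F \in C(Y')$ and $g \in C(X_j)$, the invariance of $\mu^+$ and \eqref{eq: isometry} give
\begin{align*}
\M_{h \in H_0} \int (F \otimes g)(R^h \iota^+)\, d\mu^+
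&= \M_{\kappa \in N} \int F(\tau^\kappa \iota)\, g(x_j)\, d\mu^+ \\
&= \langle VF, V\hat{g} \rangle_\mu = \int F \hat{g}\, d\lambda_0 = \int (F \otimes g)\, w\, d\lambda.
\end{align*}
Apply this to $(F \otimes g) \circ R^t$ and average over representatives $t$ of $H/H_0$. By \eqref{eq: w} and the Stone--Weierstrass theorem,
\begin{equation} \label{eq: new}
\M_{h \in H} \int F(R^h \iota^+)\, d\mu^+ = \int F\, d\lambda \qquad \text{for all } F \in C(Y).
\end{equation}

\smallskip
\emph{Balance.} Fix $f_i \in C(X_i)$ for $i \le j$, and put
\[
\xi(n) = \prod_{i \le j} f_i(T^{\varphi_i(n)} y_i), \qquad \zeta(n) = \prod_{i \le j} f_i(T^{\varphi_i(n)} x_i).
\]
Let $\bar{\xi} \in L^2(\mu) \subseteq L^2(\mu^+)$ and $\bar{\zeta} \in L^2(\mu^+)$ be their $\m$-means. Comparing \eqref{eq: new} with the definition of $\lambda$, we find that $\langle \bar{\zeta}, G \rangle = \langle \bar{\xi}, G \rangle$ for all $G \in C(\Omega)$. So $\bar{\xi}$ is the orthogonal projection of $\bar{\zeta}$ onto $L^2(\mu)$. The same comparison gives
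\begin{equation} \label{eq: norms}
\m_n \langle \xi(n), \xi(n+h) \rangle = \m_n \langle \zeta(n), \zeta(n+h) \rangle \qquad \text{for all } h \in H.
\end{equation}
Now $\langle \xi(n), \xi(n') \rangle = u(n) u(n') c(n,n')$, where the bounded function $u$ collects the constant sources and the correlation sequence $c$ collects the others. The function $\langle \zeta(n), \zeta(n') \rangle$ is itself a correlation sequence. Applying $\m_h$ to \eqref{eq: norms} and using Lemma \ref{lem: exchange}, we get $\|\bar{\xi}\|^2 = \|\bar{\zeta}\|^2$. Hence $\bar{\xi} = \bar{\zeta}$.
\end{proof}


\subsection{A tree of points}

Assume the hypotheses of Theorem \ref{thm: family}, and let $\varphi_1$ be the common first coefficient. Choose an ergodic mean $\n$ on $\Gamma$ with $\n(A) = d^*(A)$. By (M2), there is an ergodic mean $\m$ on $H$ with $(\varphi_1)_\# \m = \n$. Let $X = \beta\Gamma$, and let $E \subseteq X$ be the closure of $A$, a clopen set with $E \cap \Gamma = A$. Let $Z$ be the spectrum of $\mC(\Gamma)$, let $\pi : X \to Z$ be the natural map of $\Gamma$-spaces, and put $o = \pi(0)$.

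Let $\mathcal{V}$ be the set of nonempty initial segments of the coefficient lists of $P_1, \dots, P_r$. In particular, we regard each $P_i$ as an element of $\mathcal{V}$. For $v \in \mathcal{V}$, let $\varphi_v$ be its last entry, $\psi_v$ the sum of its entries, and $v^-$ the list with the last entry removed. Put $\psi_\emptyset = 0$, $x_\emptyset = 0 \in X$, and $z_\emptyset = o$.

We start from the system $Z^{\mathcal{V}}$ with the action $\prod_v T^{\psi_v(h)}$, the coordinate maps $z_v$, and the measure
\begin{equation} \label{eq: start}
\int G\, d\mu = \M_m\, G\big((T^{\psi_v(m)} o)_{v \in \mathcal{V}}\big).
\end{equation}
The steps $(z_{v^-}, \varphi_v, z_v)$ are balanced. Indeed, for continuous $G$ and $f_v$, the function
\[
c(m,n) = G\big((T^{\psi_v(m)} o)_v\big) \prod_v f_v\big(T^{\psi_{v^-}(m) + \varphi_v(n)} o\big)
\]
lies in $\mC(H \times H)$. Tested against $G$, the two sides of \eqref{eq: balanced} become $\m_n \M_m c(m,n)$ and $\m_n \M_m c(m, m+n)$, which agree by Lemma \ref{lem: mean}(1).

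Now apply Lemma \ref{lem: key} once for each $v \in \mathcal{V}$, in order of increasing length. We obtain a system, again written $(\Omega, \mu, S)$, with points $x_v : \Omega \to X$ and $z_v : \Omega \to Z$ of speed $\psi_v$. The steps $(x_{v^-}, \varphi_v, x_v)$ and $(z_{v^-}, \varphi_v, z_v)$ together form a balanced family, and $(z_v)_v$ has the law \eqref{eq: start}.

\begin{lemma} \label{lem: marginal}
For every $v \in \mathcal{V}$, the law of $x_v$ has finitely many translates under $\Gamma$, and their average is $\n$. Moreover, $z_v = \pi(x_v)$ almost surely.
\end{lemma}

\begin{proof}
Let $\nu_v$ be the law of $(x_v, z_v)$. It is invariant under $\psi_v(H)$, so it has finitely many translates. Let $\bar{\nu}_v$ be their average. Integrating \eqref{eq: balanced} for the two steps indexed by $v$ gives
\[
\m_n\, T^{\varphi_v(n)}_* \nu_{v^-} = \m_n\, T^{\varphi_v(n)}_* \nu_v.
\]
If $v$ has length one, the right-hand side is $\nu_v$, and so $\bar{\nu}_v = (\id, \pi)_* \n$ by the choice of $\m$. Otherwise both sides are finite averages of translates, and so $\bar{\nu}_v = \bar{\nu}_{v^-}$. Hence $\bar{\nu}_v = (\id, \pi)_* \n$ for all $v$, which implies both claims.
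\end{proof}

\begin{lemma} \label{lem: extraction}
If $\mu\big(T^{t_i} x_{P_i} \in E \text{ for all } i\big) > 0$, then there is a sequence $B$, nondegenerate for every $P_i$, with $P_i(B) + t_i \subseteq A$ for all $i$.
\end{lemma}

\begin{proof}
Put $U^0_{P_i} = T^{-t_i} E$, and $U^0_v = X$ for all other $v \in \mathcal{V}$. Suppose we have clopen sets $U_v^{n-1}$ such that $W = \{x_v \in U_v^{n-1} \text{ for all } v\}$ has positive measure. By \eqref{eq: balanced} and Lemma \ref{lem: mean}(2),
\begin{align*}
&\m_b\, \mu\big(W \cap \{T^{\varphi_v(b)} x_{v^-} \in U_v^{n-1} \text{ for all } v\}\big) \\
&\qquad = \m_b\, \mu\big(W \cap \{T^{\varphi_v(b)} x_v \in U_v^{n-1} \text{ for all } v\}\big) > 0.
\end{align*}
Cosets of $\ker \varphi_v$ are $\m$-null, because $\varphi_v$ has infinite image. So we can choose $b_n$ such that the event on the left has positive measure for $b = b_n$, and $\varphi_v(b_n) \ne \varphi_v(b_m)$ for all $v$ and all $m < n$. In particular, $\varphi_1(b_n) \in U_v^{n-1}$ for the list $v$ of length one. For $u \in \mathcal{V}$, put
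\[
U_u^n = U_u^{n-1} \cap \bigcap_{v\, :\, v^- = u} T^{-\varphi_v(b_n)} U_v^{n-1}.
\]
The event $\{x_u \in U_u^n \text{ for all } u\}$ has positive measure, so the recursion continues.

Let $v_1, \dots, v_k$ be the initial segments of $P_i$, and let $n_1 > \dots > n_k$. We have $\varphi_1(b_{n_1}) \in U_{v_1}^{n_1 - 1}$ and, for $j < k$,
\[
U_{v_j}^{n_j - 1} \subseteq U_{v_j}^{n_{j+1}} \subseteq T^{-\varphi_{v_{j+1}}(b_{n_{j+1}})} U_{v_{j+1}}^{n_{j+1} - 1}.
\]
It follows that $P_i(b_{n_1}, \dots, b_{n_k}) \in U^0_{P_i} \cap \Gamma = A - t_i$.
\end{proof}


\subsection{Choosing the shifts}

\begin{proof}[Proof of Theorem \ref{thm: family}]
We verify the hypothesis of Lemma \ref{lem: extraction}. By ergodicity, the open set $\bigcup_t T^{-t} E$ has full $\n$-measure. By Lemma \ref{lem: marginal}, it almost surely contains every $x_{P_i}$. So the open sets $\{T^{t_i} x_{P_i} \in E \text{ for all } i\}$, for $(t_i) \in \Gamma^r$, have a union of full measure. By inner regularity, one of them has positive measure. It remains to find a common shift in the three cases.

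\smallskip
(a) By Lemma \ref{lem: marginal},
\[
\n_t \sum_{i=1}^r \mu(T^t x_{P_i} \notin E) = r\,(1 - d^*(A)) < 1.
\]
So the sum is less than $1$ for some $t$.

\smallskip
(b) Let $\alpha_i = \psi_{P_i}$ be the total of $P_i$. Define a measure $\rho$ on $X^r$ by
\[
\int F\, d\rho = \n_t \int F(T^t x_{P_1}, \dots, T^t x_{P_r})\, d\mu.
\]
We must show that $\rho(E^r) > 0$. All marginals of $\rho$ equal $\n$, and $\rho$ is invariant under $\prod_i T^{t + \alpha_i(m)}$ for $t \in \Gamma$ and $m \in H$. We claim that for $1 \le s \le r$ there is a constant $C_s$ such that
\begin{equation} \label{eq: vdc}
\Big| \int \prod_{i \le s} f_i(u_i)\, d\rho(u) \Big|^{2^s} \le C_s \|f_1\|_{U^s}^{2^s}
\end{equation}
for all measurable $f_i$ with $|f_i| \le 1$. This is clear for $s = 1$. For $s \ge 2$, the action $m \mapsto \prod_i T^{(\alpha_i - \alpha_s)(m)}$ preserves $\rho$ and fixes the $s$th coordinate. So (M1) gives
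\[
\Big| \int \prod_{i \le s} f_i(u_i)\, d\rho \Big|^2 \le \m_m \int \prod_{i < s} \big(f_i \cdot f_i \circ T^{(\alpha_i - \alpha_s)(m)}\big)(u_i)\, d\rho.
\]
Put $\alpha = \alpha_1 - \alpha_s$, which is cofinite. By Jensen's inequality and induction, the left-hand side of \eqref{eq: vdc} is at most
\[
C_{s-1}\, \m_m \big\|f_1 \cdot f_1 \circ T^{\alpha(m)}\big\|_{U^{s-1}}^{2^{s-1}} \le C_{s-1}\, [\Gamma : \alpha(H)]\, \|f_1\|_{U^s}^{2^s},
\]
where we used \eqref{eq: recursion} with $\n' = \alpha_\# \m$. This proves \eqref{eq: vdc}. For $s = r$, the same bound holds by symmetry with any $f_i$ in place of $f_1$.

Let $g : Z \to [0,1]$ be the conditional expectation of $1_E$ given $Z$ under $\n$. Then $1_E - g \circ \pi$ is orthogonal to $\mC(\Gamma)$. By Lemma \ref{lem: inverse} and \eqref{eq: vdc}, we may replace $1_E$ by $g \circ \pi$ in each coordinate. Therefore
\[
\rho(E^r) = \int \prod_i g(\pi(u_i))\, d\rho = \M_m \int_Z \prod_i g(T^{\alpha_i(m)} z)\, d\pi_* \n(z).
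\]
To justify the second equality, suppose first that $g$ is continuous. Then both sides equal $\M_{t,m} \prod_i g(T^{t + \alpha_i(m)} o)$, by Lemma \ref{lem: marginal} and \eqref{eq: start}. The general case follows by bounded approximation in $L^1(\pi_* \n)$. Since $\int g\, d\pi_*\n = d^*(A) > 0$, Lemma \ref{lem: mean}(2) now gives $\rho(E^r) > 0$.

\smallskip
(c) Let $u$ be the common value of $P_i^-$, and choose $t$ with $\mu(T^t x_u \in E) > 0$. By \eqref{eq: balanced} and Lemma \ref{lem: mean}(2),
\[
\m_n\, \mu\big(T^{t + \varphi_{P_i}(n)} x_{P_i} \in E \text{ for all } i\big) = \m_n\, \mu\big(T^{t + \varphi_{P_i}(n)} x_u \in E \text{ for all } i\big) > 0.
\]
Fix $n$ such that the event on the left has positive measure. Since $x_{P_i}$ has speed $\psi_u + \varphi_{P_i}$, the image of this event under $S^n$ is $\{T^{t - \psi_u(n)} x_{P_i} \in E \text{ for all } i\}$.
\end{proof}


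\subsection{Product sets in $(\N, \times)$}

\begin{proof}[Proof of Theorem \ref{thm: product}]
Take $H = \Gamma = (\Q_{>0}, \times)$ and $\varphi_i(x) = x^{c_i}$. In this group $d^*(\N) = 1$, and $d^*$ agrees with $d^*_\times$ on subsets of $\N$. Every injective sequence is nondegenerate. The map $x \mapsto x^e$ is cofinite exactly when $e = \pm 1$. As the $c_i$ are nonzero, all partial sums are cofinite exactly when $c = \pm(1, -2, 2, \dots)$.

By Remark \ref{rem: countably many}, one set $A \subseteq \N$ with $d^*_\times(A) > 1 - \eps$ avoids \eqref{eq: monomial} for all other $c$. If $c_1 = -1$, then \eqref{eq: monomial} has arbitrarily small elements, so it lies in no subset of $\N$.

Let $c = (1, -2, 2, \dots)$ and $d^*_\times(A) > 0$. Theorem \ref{thm: main}(2) gives a configuration in $A$ generated by an injective sequence $(b_n)$ in $\Q_{>0}$. Fixing the last $k-1$ variables, we find $q \in \Q_{>0}$ with $q b_n \in \N$ for all $n \ge k$. Replacing $b_n$ by $q b_n$ only changes $t$, and an increasing subsequence of $(q b_n)_{n \ge k}$ gives the required set $B$.
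\end{proof}


\section{Constructing the counterexample for common shifts} \label{sec: sharp}

We turn to Theorem \ref{thm: sharp}. The plan is to label the points of $A$ by elements of $\Z/r^2\Z$ in such a way that passing from $Q_j$ to $Q_{j+1}$ always adds the same amount, and this amount is $1$ modulo $r$. The labels of $Q_0, Q_r, \dots, Q_{r(r-1)}$ then fill a coset of $r\Z/r^2\Z$, and we forbid one label in each coset.

Choose a countable $\sigma$-invariant group of characters of $\Gamma$ that separates points, and let $K$ be its dual. Then $K$ is a compact metrizable group containing $\Gamma$ as a dense subgroup, and $\sigma$ extends to an automorphism of $K$ with $\sigma^r = \id$. The amenable group $G = \Gamma \rtimes \langle \sigma \rangle$ acts on $K$ by the maps $z \mapsto \sigma^i z + \gamma$, which preserve Haar measure. The action is free almost everywhere. Indeed, for $0 < i < r$, the fixed points of such a map lie in a coset of $\ker(\sigma^i - \id)$, which has infinite index.

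\begin{lemma} \label{lem: cocycle}
There are a $G$-invariant conull Borel set $K_0 \subseteq K$ and Borel maps $f : K_0 \to \Z/r\Z$ and $c : \Gamma \times K_0 \to \Z/r^2\Z$ such that
\begin{enumerate}[(1)]
\item $c(\gamma + \gamma', z) = c(\gamma, z) + c(\gamma', z + \gamma)$;
\item $c(\sigma\gamma, \sigma z) = c(\gamma, z)$;
\item $f(\sigma z) = f(z) + 1$ and $c(\gamma, z) \equiv f(z + \gamma) - f(z) \pmod r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Ornstein--Weiss theorem \cite{ow, cfw}, the orbits of a measure-preserving action of a countable amenable group on a standard probability space are, off an invariant null set, the orbits of a single Borel automorphism. So we may choose $K_0$ on which $G$ acts freely and has the same orbits as an aperiodic Borel automorphism $U$.

For $z, z'$ in the same orbit, let $\rho(z, z')$ be the unique $i \in \Z/r\Z$ with $z \in \sigma^i z' + \Gamma$. Then $\rho(z, z'') = \rho(z, z') + \rho(z', z'')$. Lift $z \mapsto \rho(z, Uz)$ to a Borel map into $\Z/r^2\Z$, and extend it additively along $U$-orbits. This gives a lift $\tilde{\rho}$ of $\rho$ that satisfies the same identity.

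Let $D \subseteq K_0$ be a Borel fundamental domain for $\langle \sigma \rangle$. For $z \in \sigma^i D$, put $f(z) = i$ and $\bar{z} = \sigma^{-i} z$. Define $c(\gamma, z) = \tilde{\rho}(\bar{z}, \overline{z + \gamma})$. Property (1) is clear, and (2) holds because $\overline{\sigma z} = \bar{z}$. Property (3) holds because $\bar{z} \in \sigma^{f(z + \gamma) - f(z)}\, \overline{z + \gamma} + \Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
By Lusin's theorem, there is a compact set $C \subseteq K_0$ of measure greater than $1 - \eps$ such that $f$ and all the maps $c(\gamma, \cdot)$ have continuous restrictions to each translate $C - s$, $s \in \Gamma$. Let $\Lambda = \{0, 1, \dots, r-1\} \subseteq \Z/r^2\Z$, and let $(\Phi_N)$ be a F{\o}lner sequence in $\Gamma$. By averaging, there are $\zeta_N \in K_0$ and $e_N \in \Z/r^2\Z$ such that
\[
F_N = \{\gamma \in \Phi_N : \zeta_N + \gamma \in C,\ e_N + c(\gamma, \zeta_N) \notin \Lambda\}
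\]
has at least $(1 - \eps)(1 - 1/r)|\Phi_N|$ elements. Every nonempty open subset of $K$ contains infinitely many points of $\Gamma$. So we can choose $s_N \in \Gamma$ with $s_N - \zeta_N \to 0$ such that the sets $I_N = s_N + F_N$ satisfy \eqref{eq: separated}. Then $A = \bigcup_N I_N$ has $d^*(A) > 1 - 1/r - \eps$.

For $a = s_N + \gamma \in I_N$, put $\hat{a} = \zeta_N + \gamma \in C$ and $\theta(a) = e_N + c(\gamma, \zeta_N)$. Outside $A$, let $\theta$ take a new value $*$. Then $\hat{a} - a \to 0$ as $a$ leaves finite subsets of $A$. Since the pieces are separated, for each $d \in \Gamma$ we have
\begin{equation} \label{eq: local}
\theta(a + d) = \theta(a) + c(d, \hat{a}) \quad \text{for all but finitely many } a \in A \cap (A - d).
\end{equation}

Suppose that $B = (b_n)$ is injective and $Q_{ri}(B) + t \subseteq A$ for $0 \le i < r$. All limits below are along a fixed nonprincipal ultrafilter on $\N$, and ``most $n$'' refers to this ultrafilter. Let $z = \lim_n b_n \in K$ and $d_n = \sigma b_n - b_n$, so that $z + d_n \to \sigma z$. Define $\theta_j : \Gamma \to \Z/r^2\Z \cup \{*\}$ by
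\[
\theta_0(s) = \lim_n \theta(s + b_n), \qquad \theta_{j+1}(s) = \lim_n \theta_j(s + \sigma^j d_n).
\]
No $\theta_j$ takes a value in $\Lambda$. Also, $\theta_j(s)$ is a value of $\theta$ on $Q_j(B) + s$, so $\theta_{ri}(t) \ne *$ for $0 \le i < r$.

If $\theta_0(s) \ne *$, then $a_n = s + b_n \in A$ for most $n$, and $\hat{a}_n \to z + s$. Hence $z + s \in C$. Taking $s = t$ shows that $z \in K_0$. If also $\theta_0(s') \ne *$, then \eqref{eq: local} and continuity on $C$ give
\[
\theta_0(s') - \theta_0(s) = c(s' - s, z + s) = c(s', z) - c(s, z).
\]
Put $g = \lim_n c(d_n, z)$ and $e = \theta_0(t) - c(t,z)$. We have proved the case $j = 0$ of the following statement:
\begin{equation} \label{eq: label}
\theta_j(s) \ne * \quad \Longrightarrow \quad \sigma^j z + s \in C \ \text{ and } \ \theta_j(s) = e + jg + c(s, \sigma^j z).
\end{equation}
Assume \eqref{eq: label} for $j$, and let $\theta_{j+1}(s) \ne *$. For most $n$, the point $y_n = \sigma^j(z + d_n)$ lies in the compact set $C - s$. So does its limit $\sigma^{j+1} z$. By Lemma \ref{lem: cocycle}(1), (2) and continuity on $C - s$,
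\[
\theta_{j+1}(s) = e + jg + \lim_n \big( c(\sigma^j d_n, \sigma^j z) + c(s, y_n) \big) = e + (j+1)g + c(s, \sigma^{j+1} z).
\]
Thus \eqref{eq: label} holds for all $j$.

Since $\theta_r(t) \ne *$, there is $s$ with $\theta_1(s) \ne *$. Then $z + d_n \to \sigma z$ within $C - s$, where $f$ is continuous. By Lemma \ref{lem: cocycle}(3), it follows that $g \equiv f(\sigma z) - f(z) = 1 \pmod r$. As $\sigma^r z = z$, \eqref{eq: label} now gives
\[
\theta_{ri}(t) = \theta_0(t) + ri \quad \text{in } \Z/r^2\Z, \qquad 0 \le i < r.
\]
One of these $r$ values lies in $\Lambda$, a contradiction.
\end{proof}


\section{Concluding remarks}

The assumption $k \ge 2$ in Theorem \ref{thm: main}(1) is needed for uncountable groups. If $\Gamma$ is uncountable and $\varphi_1(H)$ has countably infinite index, then every set of positive density is uncountable, and so meets some coset of $\varphi_1(H)$ in an infinite set.

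Theorem \ref{thm: main} says that the density threshold for a single form is $0$ or $1$, and decides which. For $r$ forms as in Theorem \ref{thm: family}, the largest possible threshold for a common shift is $1 - 1/r$, and the threshold is $0$ in cases (b) and (c). We have not determined it for every individual family.

\begin{question}
Let $P_1, \dots, P_r$ be as in Theorem \ref{thm: family}, with arbitrary homomorphisms as coefficients. What is the least $\delta$ such that $d^*(A) > \delta$ guarantees a common shift? Is it always rational?
\end{question}


\begin{thebibliography}{99}

\bibitem{ack} E. Ackelsberg, \emph{Counterexamples to generalizations of the Erd\H{o}s $B+B+t$ problem}, arXiv:2404.17383.

\bibitem{aj} E. Ackelsberg and A. Jamneshan, \emph{Equidistribution in 2-nilpotent Polish groups and triple restricted sumsets}, preprint, 2025.

\bibitem{ajs} E. Ackelsberg, A. Jamneshan, and O. Shalom, \emph{Unique ergodicity of systems of finite order and the density finite sums theorem in arbitrary abelian groups}, arXiv:2611.09333.

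\bibitem{austin} T. Austin, \emph{A proof of Walsh's convergence theorem using couplings}, Int. Math. Res. Not. IMRN (2015), 6661--6674.

\bibitem{cm} D. Charamaras and A. Mountakis, \emph{Finding product sets in some classes of amenable groups}, Forum Math. Sigma 13 (2025).

\bibitem{cfw} A. Connes, J. Feldman, and B. Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems 1 (1981), 431--450.

\bibitem{fra} N. Frantzikinakis, \emph{Multiple correlation sequences and nilsequences}, Invent. Math. 202 (2015), 875--892.

\bibitem{fk} H. Furstenberg and Y. Katznelson, \emph{A density version of the Hales--Jewett theorem}, J. Anal. Math. 57 (1991), 64--119.

\bibitem{her} F. Hern\'andez, \emph{Infinite linear patterns in sets of positive density}, arXiv:2505.15458.

\bibitem{hk} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. 161 (2005), 397--488.

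\bibitem{kou} I. Kousek, \emph{Asymmetric infinite sumsets in large sets of integers}, preprint, 2025.

\bibitem{kmrr1} B. Kra, J. Moreira, F. K. Richter, and D. Robertson, \emph{A proof of Erd\H{o}s's $B+B+t$ conjecture}, Commun. Amer. Math. Soc. 4 (2024), 480--494.

\bibitem{kmrr2} B. Kra, J. Moreira, F. K. Richter, and D. Robertson, \emph{The density finite sums theorem}, arXiv:2504.06424.

\bibitem{ls} S. Li and Y. Su, \emph{Solutions to several problems on infinite sumset configurations}, arXiv:2610.39637.

\bibitem{mp} A. Martin-Pizarro and D. Palac\'in, \emph{Infinite sumsets via model theory}, arXiv:2611.11543.

\bibitem{ow} D. Ornstein and B. Weiss, \emph{Ergodic theory of amenable group actions. I: The Rohlin lemma}, Bull. Amer. Math. Soc. 2 (1980), 161--164.

\bibitem{tao} T. Tao, \emph{Norm convergence of multiple ergodic averages for commuting transformations}, Ergodic Theory Dynam. Systems 28 (2008), 657--688.

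\bibitem{walsh} M. Walsh, \emph{Norm convergence of nilpotent ergodic averages}, Ann. of Math. 175 (2012), 1667--1688.

\bibitem{zk} P. Zorin-Kranich, \emph{Norm convergence of multiple ergodic averages on amenable groups}, J. Anal. Math. 130 (2016), 219--241.

\end{thebibliography}

\end{document}
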